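\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title{\bf Multiplet Recombination and Irreversibility\\ for General Double-Trace Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We solve, at leading order in $1/N$, the RG flow generated by an arbitrary relevant double-trace deformation of a unitary large-$N$ CFT together with any number of free scalars and fermions. We find the necessary and sufficient condition for the absence of tachyons. The IR spectrum, the number of short multiplets that recombine and the change of the sphere free energy $\tilde F$ are all given by ranks of blocks of the coupling matrix. The number of single-trace primaries below any dimension smaller than $d/2$ never increases. For scalars, and for fermions in $d=3,4$, these inequalities are also sufficient for a stable flow to exist. Every flow is the gradient flow of an explicit function that equals $\tilde F$ at the fixed points. In AdS we describe scalar and spinor singletons in the same terms, and we follow the scalar singleton states level by level into long multiplets.
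\end{abstract}

\section{Introduction and Summary}

A free field belongs to a short representation of the conformal algebra, because its equation of motion removes a descendant. If an interaction changes the dimension of the field, another conformal family has to supply the missing states. This \emph{multiplet recombination} is a useful tool near weakly coupled fixed points \cite{RT}, and at large $N$ it can be followed at strong coupling too.

Bashmakov, Bertolini, Di Pietro and Raj \cite{BBDR} did this for the quadratic couplings of one free scalar $\phi$ and one single-trace scalar $O$ of dimension $\Delta$. They showed that the two families merge in the IR. For $\Delta<d/2$ they gave the dual description in terms of a singleton, and checked that $\tilde F=\sin(\pi d/2)\log Z_{S^d}$ decreases, as conjectured in \cite{GK}. They left the fermionic case as an open problem. Porrati and Yu \cite{PY} then observed that for $\Delta<d/2$ the flow has a tachyon when $\phi$ is massless, and recorded a sufficient condition for avoiding it.

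Here we treat the most general relevant deformation of this type,
\begin{equation}\label{def}
\delta S=\frac12\int d^dx\; f_{ij}\,O_iO_j~,\qquad \gamma_i\equiv\frac d2-\Delta_i~,
\end{equation}
where the $O_i$ are any number of single-trace operators or free fields, bosonic or fermionic. The problem does not split into copies of the two-operator one, since $f$ need not commute with the matrix of dimensions. The answer is governed by one integer-valued function,
\begin{equation}\label{rdef}
r(s)=\rank f^{(s)}~,\qquad f^{(s)}=\big(f_{ji}\big)_{\gamma_j>-s,\ \gamma_i\ge s}~.
\end{equation}
We obtain the following results at leading order in $1/N$. The couplings need be neither small nor generic.

\begin{enumerate}
\item \emph{Stability.} There are never ghosts or complex poles, and fermionic flows have no tachyons. A scalar flow has no tachyon if and only if $f$ is positive semidefinite on the operators with $\Delta<d/2$ and involves no operator with $\Delta=d/2$.

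\item \emph{IR spectrum and recombination.} Let $\cN(s)$ count the single-trace primaries with $\Delta\le\frac d2-s$, free fields included, separately for scalars and spinors. Then
\begin{equation}\label{main}
\cN_{IR}(s)=\cN_{UV}(s)-r(s)~,\qquad s>0~,
\end{equation}
and this fixes all IR dimensions. The number of short multiplets that become long is the rank of the block of $f$ that couples free fields to interacting operators.

\item \emph{Ordering of fixed points.} Replace any subset of the scalar dimensions by their shadows $d-\Delta_i$, where the shadow of a free field means its absence. The resulting spectrum is the endpoint of a stable flow \eqref{def} if and only if $\cN(s)$ has not increased for any $s>0$. The same holds for fermions in $d=3,4$.

\item \emph{Irreversibility.} With the increasing odd function $h$ of \eqref{h},
\begin{equation}\label{dF}
\tilde F_{UV}-\tilde F_{IR}=\int_{s>0} ds\;h'(s)\,r(s)~,
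\end{equation}
which is positive for every $f\neq0$. Moreover the beta functions of the running couplings $\hat f$ obey
\begin{equation}\label{grad}
\partial_I C=g_{IJ}\beta^J~,\qquad
C=\tilde F_{UV}-\tr\Big[h(\gamma)\,\frac{\hat f^2}{1+\hat f^2}\Big]~.
\end{equation}
The metric $g$ is positive definite and smooth, also at both fixed points, and $C$ equals $\tilde F$ there. The scalar and spinor contributions to \eqref{dF} and \eqref{grad} add.
\end{enumerate}

Section 2 derives the first three statements in field theory. Section 3 gives the bulk description, including the spinor singleton, and shows what happens to each scalar normal mode of global AdS. Section 4 compares with earlier work and states the limitations. The fourth statement is derived in two appendices.

\section{General Double-Trace Flows: Field Theory}

The UV theory is a unitary large-$N$ CFT in $d\ge3$ times a finite number of free scalars and fermions. We count the free fields among the single-trace operators, and assume that finitely many single-trace primaries have $\Delta<\frac d2+1$. The scalar formulas hold for any real $d>2$.

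The unitarity bounds \cite{Min} are $\Delta\ge\frac d2-1$ for scalars and $\Delta\ge\frac{d-1}2$ for spinors, and they imply $\Delta\ge\frac d2$ for all other representations. A Lorentz-invariant bilinear with derivatives therefore has dimension at least $d$. One without derivatives pairs conjugate representations, so it can be relevant only if it pairs two scalars or two spinors. Hence \eqref{def} is the general case, with
\begin{equation}\label{rel}
f_{ij}=0\quad\text{unless}\quad\gamma_i+\gamma_j>0~,\qquad -\gamma_*<\gamma_i\le\gamma_*~.
\end{equation}
Here $\gamma_*=1$ for scalars and $\gamma_*=\frac12$ for spinors. The free fields are the operators with $\gamma_i=\gamma_*$.

The two sectors do not mix, and we treat them in parallel. The $O_i$, $i=1,\dots,n$, are Hermitian and orthogonal, and $\gamma=\diag(\gamma_i)$. For scalars $f$ is real and symmetric. For spinors $i$ also runs over real spinor components, and all our counts are counts of such components. Boosts are then generated by $\frac12\vec\alpha$, where the $\alpha^m$ are real symmetric matrices with $\{\alpha^m,\alpha^{m'}\}=2\delta^{mm'}$. The matrix $f$ is imaginary and antisymmetric, and Lorentz invariance means $\{f,\vec\alpha\}=0$. This covers Dirac, Majorana and chiral mass terms. In both sectors $f=f^\dagger$.

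With $k=(k_0^2+\vec k^2)^{1/2}$, we normalize the Euclidean UV two-point function to $G=\cK^{-1}$, where
\begin{equation}\label{K}
\cK=D\,k^{2\gamma}~,\qquad
D=\begin{cases}\sgn\gamma&\text{scalars}~,\\[2pt] (-ik_0+\vec\alpha\cdot\vec k)/k&\text{spinors}~.\end{cases}
\end{equation}
The signs are those required by reflection positivity, and $D$ is unitary. A scalar with $\gamma_i=0$ has instead $G_i=-\log k^2$. By large-$N$ factorization, perturbation theory in $f$ is a geometric series, and the deformed two-point function is
\begin{equation}\label{cG}
\cG=(1+Gf)^{-1}G=(\cK+f)^{-1}~.
\end{equation}

\subsection{Stability}\label{stab}

Write $\im M=(M-M^\dagger)/2i$. A matrix with definite imaginary part is invertible, and its inverse has definite imaginary part of the opposite sign. Adding $f$ does not change the imaginary part. So wherever $\im G$ is definite, $\cG$ is regular and $\im\cG$ has the same sign as $\im G$.

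For spinors we go to the frame $\vec k=0$, where $G_i=i\,k_0^{-2\gamma_i}$. Since $|2\gamma_i|\le1$, we have $\im G>0$ on the half-plane $\mathrm{Re}\,k_0>0$. This half-plane covers all $k^2$ off the physical cut. Thus $\cG$ has no pole there, and its spectral density, the boundary value of $\im\cG$, is non-negative. Every fermionic flow is stable.

For scalars, each of the functions $(k^2)^{-\nu}$ with $0<\nu\le1$, $-(k^2)^{\nu}$ with $0<\nu<1$, and $-\log k^2$ has negative imaginary part for $\im k^2>0$. So there are no complex poles and the spectral density is non-negative. It remains to look for poles at real $k^2>0$.

Label the blocks of $f$ by the sign of $\gamma$. By \eqref{rel}, only $f_{++}$, $f_{+0}$, $f_{+-}$ and their transposes can be non-zero. Taking a Schur complement gives $\det(1+Gf)=\det G_+\det X$ and $\cG_{++}=X^{-1}$, with
\begin{equation}\label{X}
X(k)=k^{2\gamma_+}+f_{++}+f_{+-}\,k^{2|\gamma_-|}f_{-+}+f_{+0}f_{0+}\log k^2~.
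\end{equation}
Tachyons are therefore the zeros of $\det X$. If
\begin{equation}\label{stable}
f_{++}\ge0~,\qquad f_{+0}=0~,
\end{equation}
then $X>0$ for all $k>0$ and there are none. Conversely, $X=f_{++}+f_{+0}f_{0+}\log k^2+o(1)$ as $k\to0$, and this has a negative eigenvalue if either condition fails. At large $k$, \eqref{rel} gives $k^{-\gamma_+}Xk^{-\gamma_+}\to1$. That eigenvalue must then cross zero. So \eqref{stable} is necessary and sufficient. Note that $f_{+-}$ is unconstrained.

Scalars with $\gamma_i=0$ take no part in a stable flow, and we drop them from now on. The next two subsections make no other use of \eqref{stable}, so their formulas also apply formally to tachyonic flows.

\subsection{The IR fixed point}\label{IR}

Sending $f$ to infinity in \eqref{cG} is delicate, because its entries grow at different rates and its minors may vanish. We avoid this by working with the graph of $f$. On the $2n$-dimensional space of pairs $(x,y)$ define
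\begin{equation}
E=\begin{pmatrix}1\\ f\end{pmatrix},\quad
\Lambda=\begin{pmatrix}\gamma&0\\0&-\gamma\end{pmatrix},\quad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\vec\cA=\begin{pmatrix}\vec\alpha&0\\0&-\vec\alpha\end{pmatrix},
\end{equation}
the last for spinors only. The graph $L=\{y=fx\}$ is the image of $E$. It is Lagrangian, meaning that it has dimension $n$ and that $\xi^\dagger\Omega\,\xi'=0$ for $\xi,\xi'\in L$. The dimensionless running coupling and its graph are
\begin{equation}\label{run}
\hat f(k)=k^{-\gamma}fk^{-\gamma}~,\qquad L_k=k^{\Lambda}L~.
\end{equation}

We first show that $L_k$ has a limit as $k\to0$. For real $s$, let $L^{(s)}\subset L$ consist of the vectors with no component along eigenvalues of $\Lambda$ smaller than $s$. The conditions are $x_i=0$ for $\gamma_i<s$ and $(fx)_j=0$ for $\gamma_j>-s$. Therefore
\begin{equation}\label{Ls}
L^{(s)}=E\,\ker f^{(s)}~,
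\end{equation}
where vectors of the kernel are extended by zeros. Choose a basis $\xi_a=Ex_a$ of $L$, with $x_a$ real, that contains a basis of each of the nested spaces $L^{(s)}$. Let $\gamma'_a$ be the smallest eigenvalue of $\Lambda$ present in $\xi_a$, and let $e_a$ be the corresponding component. The $e_a$ with a given $\gamma'_a$ are independent, since otherwise a combination of those $\xi_a$ would lie in a smaller space of the nested family. By recombining them we can take the $e_a$ orthonormal. Now $k^{\Lambda-\gamma'_a}\xi_a\to e_a$, so $L_k$ tends to the span $L_0$ of the $e_a$, which is again Lagrangian. By construction
\begin{equation}\label{count}
\#\{a:\gamma'_a\ge s\}=\dim\ker f^{(s)}=\#\{i:\gamma_i\ge s\}-r(s)~.
\end{equation}

Next we use coordinates centred on $L_0$. Let $e$ be the matrix with columns $e_a$, and set $U=(e,\,-\Omega e)$. Since $e^\dagger e=1$ and $e^\dagger\Omega e=0$, the matrix $U$ is unitary, and it commutes with $\Omega$. For spinors, $\vec\cA$ preserves $L$ and commutes with $\Lambda$, so it preserves $L_0$ and $\vec\cA e=e\,\vec\alpha'$ for some $\vec\alpha'$. Both $\Lambda$ and $\vec\cA$ anticommute with $\Omega$. Hence
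\begin{equation}\label{U}
U^\dagger\Lambda U=\diag(\gamma',-\gamma')~,\qquad U^\dagger\vec\cA\,U=\diag(\vec\alpha',-\vec\alpha')~.
\end{equation}
In particular the lists $|\gamma'_a|$ and $|\gamma_i|$ coincide. The matrix $e_a^\dagger\xi_b$ is triangular with unit diagonal, so the real matrix $B=e^\dagger E$ is invertible. We can then define a new basis of operators and a new coupling by
\begin{equation}\label{prime}
\tilde O=B\,O~,\qquad U^\dagger E=E'B~,\qquad E'=\begin{pmatrix}1\\ f'\end{pmatrix}.
\end{equation}
The matrix $f'$ is Hermitian because $L$ is Lagrangian. The space $U^\dagger L_k$ is the graph of $\hat f'=k^{-\gamma'}f'k^{-\gamma'}$, and it tends to the graph of zero. It follows that
\begin{equation}\label{irr}
f'_{ab}=0\quad\text{unless}\quad\gamma'_a+\gamma'_b<0~.
\end{equation}

To compute the correlators of $\tilde O$, consider the subspace $\cR=\{y=-\cK x\}$. It is the $+1$ eigenspace of $\Omega\diag(\cK,-\cK^{-1})$. Regard \eqref{K} as a function $\cK[\gamma,\vec\alpha]$. It obeys the shadow relation $-\cK^{-1}=\cK[-\gamma,-\vec\alpha]$, so this matrix equals $\Omega\,\cK[\Lambda,\vec\cA]$. By \eqref{U}, $\cR$ keeps its form in the new coordinates:
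\begin{equation}\label{Rprime}
U^\dagger\cR=\{y'=-\cK'x'\}~,\qquad \cK'=\cK[\gamma',\vec\alpha']=D'k^{2\gamma'}~.
\end{equation}
The projector onto $L$ along $\cR$ can now be written in either set of coordinates,
\begin{equation}\label{Pi}
\Pi=E\,\cG\,(\cK,\,1)~,\qquad U^\dagger\Pi\,U=E'\,(\cK'+f')^{-1}(\cK',\,1)~.
\end{equation}
The upper right block of the second expression is $(\cK'+f')^{-1}=-e^\dagger\Pi\,\Omega e$. In the first expression we use $\cG(\cK,1)=(1,0)+\cG E^\dagger\Omega$. Together they give
\begin{equation}\label{exact}
\langle\tilde O\tilde O\rangle=B\,\cG\,B^\dagger=(\cK'+f')^{-1}+B\,(0,1)\,e~.
\end{equation}
The last term is a constant, that is, a contact term. The first has the form \eqref{cG}. At every scale, then, the two-point functions are those of a CFT with dimensions
\begin{equation}
\Delta_a^{IR}=\frac d2-\gamma'_a~,
\end{equation}
deformed by couplings $f'$ which are irrelevant by \eqref{irr}. Equation \eqref{count} becomes \eqref{main}. Since the $|\gamma'_a|$ are known, the values of $r(s)$ for $s>0$ fix the whole spectrum.

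The higher-point functions scale with the same dimensions. At its leading order in $1/N$, a connected $m$-point function of the $\tilde O_a$ is a sum of tree graphs. The vertices are the connected UV correlators with three or more points. Summing chains of two-point functions gives the external and internal lines
\begin{equation}
B\,\cG\cK=e^\dagger\,\Pi\begin{pmatrix}1\\0\end{pmatrix},\qquad
-f\,\cG\cK=-(0,1)\,\Pi\begin{pmatrix}1\\0\end{pmatrix}.
\end{equation}
By \eqref{Pi} and \eqref{irr}, $k^\Lambda\Pi\,k^{-\Lambda}$ has a finite limit as $k\to0$, the projector onto $L_0$ along $\{y=-Dx\}$. In this paragraph only, assume that the vertices are homogeneous in the momenta, so that no other multi-trace coupling is present or generated. A vertex with $p$ legs has degree $d-\frac{pd}2-\sum\gamma_i$. Now scale generic external momenta uniformly to zero. Each end of a line at a vertex supplies a factor $k^{\gamma_i}$, and each external end a factor $k^{-\gamma'_a}$. Every tree therefore has a finite scaling limit of degree $d-\frac{md}2-\sum\gamma'_a$, as required. The limit depends on $f$ only through $L_0$.

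\subsection{Multiplet recombination}\label{rec}

Let there be $n_0$ free fields. Let $r_*=r(\gamma_*)$ be the rank of the $n_0$ columns of $f$ that belong to them, and let $\rho\le r_*$ be the rank of the block coupling free to interacting operators.

By \eqref{count}, $n_0-r_*$ of the $\tilde O_a$ have $\gamma'_a=\gamma_*$. They are the combinations of free fields annihilated by $f$, which stay decoupled. Another $r_*$ have $\gamma'_a=-\gamma_*$. For these $e_a=(0,v)$ with $v$ supported on the free fields, and the equation of motion of the free fields gives
\begin{equation}\label{eom}
\tilde O_a=v^\dagger fO=-v^\dagger\cK\,O~.
\end{equation}
On free fields $\cK$ is $-\Box$ or the Dirac operator. So these $r_*$ operators are descendants, and they span all the equations of motion. Accordingly their would-be conformal correlator $\cK'^{-1}$ is a polynomial. All the remaining $\tilde O_a$ have $|\gamma'_a|<\gamma_*$ and are primaries of long multiplets.

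We can also say where each UV operator goes. The operator $w^\dagger O$ defines the linear function $Ex\mapsto w^\dagger x$ on $L$, and $\tilde O_a$ corresponds to $\xi\mapsto e_a^\dagger\xi$. The $\tilde O_a$ with $\gamma'_a<s$ vanish on $L^{(s)}$, and their number is its codimension. They thus span the functions that vanish on it. By \eqref{Ls},
\begin{equation}\label{dict}
w^\dagger O\ \text{contains no $\tilde O_a$ with}\ \Delta^{IR}_a\le\tfrac d2-s
\quad\Longleftrightarrow\quad w\perp\ker f^{(s)}~.
\end{equation}

Consider the $r_*$-dimensional space of free fields orthogonal to the decoupled ones. By \eqref{dict} they contain no free IR field. Such a field $w^\dagger O$ is a pure descendant exactly when $w=fv$ with $v$ supported on the free fields. The vectors $fv$ form a space of dimension $r_*$, orthogonal to the decoupled fields. Requiring their interacting components to vanish imposes $\rho$ conditions. We conclude that
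\begin{equation}
n_0=\underbrace{(n_0-r_*)}_{\text{stay free}}\ +\ \underbrace{(r_*-\rho)}_{\text{become descendants}}\ +\ \underbrace{\rho}_{\text{become long}}~.
\end{equation}
The second class includes massive decoupled fields, for which $\phi=\Box\phi/m^2$. The last $\rho$ fields are independent combinations of long IR primaries, modulo descendants. This is the general form of the recombination found in \cite{BBDR}, and it holds for fermions as well.

As an example, take $f\phi\,O$ with $\gamma_O=\frac d2-\Delta$. Then
\begin{equation}\label{ex1}
r(s)=\begin{cases}1&|\gamma_O|<s\le1~,\\ 1+\sgn\gamma_O&0<s\le|\gamma_O|~.\end{cases}
\end{equation}
One primary of dimension $d-\Delta$ remains, as in \cite{BBDR}. By \eqref{stable} the flow is stable precisely for $\Delta>d/2$.

For a case with competing couplings, take $\Delta_1<\frac d2<\Delta_2$ and the stable deformation $\frac12m^2(\phi+c\,O_1)^2+g\,\phi\,O_2$, with non-zero coefficients. Here $r(s)=2$ for $|\gamma_2|<s\le\gamma_1$, and $r(s)=1$ elsewhere in $(0,1]$. The IR dimensions are $(d-\Delta_1,d-\Delta_2)$ if $\Delta_1+\Delta_2<d$, and $(\Delta_1,\Delta_2)$ otherwise. This agrees with integrating out $\phi$, which induces the coupling $O_1O_2$.

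\subsection{Which fixed points are connected}

We have shown that any IR spectrum satisfies, up to relabelling,
\begin{equation}\label{order}
\gamma'_i=\pm\gamma_i~,\qquad \cN_{IR}(s)\le\cN_{UV}(s)\quad\text{for all }s>0~.
\end{equation}
We now prove that every scalar spectrum obeying \eqref{order} is reached by a stable flow.

After relabelling, no value of $|\gamma|$ is flipped in both directions. Let $a_1\ge\dots\ge a_p$ be the positive $\gamma_i$ that change sign, with operators $O^+_j$. Let $b_1\ge\dots\ge b_q$ be the absolute values of the negative ones that do, with operators $O^-_j$. Condition \eqref{order} reads $\#\{b_j\ge s\}\le\#\{a_j\ge s\}$. Setting $s=b_j$ gives $q\le p$ and $a_j\ge b_j$, and hence $a_j>b_j$. The deformation
\begin{equation}
\sum_{j\le q}g_j\,O^+_jO^-_j+\frac12\sum_{j>q}g_j\,(O^+_j)^2~,\qquad g_j>0~,
\end{equation}
is therefore relevant, and it obeys \eqref{stable}. A term of the first sum contributes one to $r(s)$ for $b_j<s\le a_j$. A term of the second contributes one for $0<s\le a_j$. So $r(s)=\#\{a_j\ge s\}-\#\{b_j\ge s\}$, and \eqref{main} gives the desired spectrum.

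In $d=3,4$ every spinor is a sum of Majorana spinors, and a mass term exists for any one or any two of them. The same construction then works for fermions.

Condition \eqref{order} implies $\tilde F_{UV}\ge\tilde F_{IR}$ by \eqref{dF}, and it is strictly stronger. Take two scalars with $\gamma=\nu$ and one with $\gamma=-\nu'$, where $\nu'$ is slightly larger than $\nu>0$. Flipping all three lowers $\tilde F$ by $2h(\nu)-h(\nu')>0$. But it violates \eqref{order} at $s=\nu'$, so no flow \eqref{def} realizes it.

\section{General Double-Trace Flows: Holography}

The subspaces used above have a direct bulk meaning. The pair $(x,y)$ consists of the two boundary modes of the bulk fields, $\cR$ expresses regularity in the interior, and $L$ is the boundary condition. We first set up this dictionary, including the singletons, and then study the spectrum of states.

\subsection{Scalar and Spinor Singletons}

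We use Poincar\'e coordinates with the boundary at $z=0$. For $0<|\gamma|<1$, the regular solution for a scalar of squared mass $\gamma^2-d^2/4$ is
\begin{equation}\label{bs}
\Phi=2\kappa\,k^\gamma z^{\frac d2}K_\gamma(kz)\,x\ \sim\
\kappa\,z^{\frac d2}\Big[2^{\gamma}\,\Gamma(\gamma)\,z^{-\gamma}x+2^{-\gamma}|\Gamma(-\gamma)|\,z^{\gamma}y\Big]~.
\end{equation}
The expansion of the Bessel function gives $y=-\sgn(\gamma)k^{2\gamma}x$. The two modes have unit Wronskian for $\kappa^2=|\sin\pi\gamma|/2\pi$.

For a bulk spinor of mass $\gamma$, with $|\gamma|<\frac12$, write $\Psi=z^{d/2}(\psi_-,\psi_+)$ in terms of eigenspinors of the radial gamma matrix. The Dirac equation is
\begin{equation}
\Big(\partial_z+\frac\gamma z\Big)\psi_-=kD^{-1}\psi_+~,\qquad
\Big(\partial_z-\frac\gamma z\Big)\psi_+=kD\,\psi_-~.
\end{equation}
Its regular solution is
\begin{equation}\label{bf}
\begin{aligned}
\psi_-&=\kappa\sqrt{2kz}\;k^\gamma K_{\gamma+\frac12}(kz)\,x
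&&\sim\ \kappa\,2^{\gamma}\,\Gamma(\tfrac12+\gamma)\,z^{-\gamma}x~,\\
\psi_+&=-\kappa\sqrt{2kz}\;k^\gamma K_{\gamma-\frac12}(kz)\,Dx
&&\sim\ \kappa\,2^{-\gamma}\,\Gamma(\tfrac12-\gamma)\,z^{\gamma}y~,
\end{aligned}
\end{equation}
with $y=-Dk^{2\gamma}x$. The two modes have unit pairing for $\kappa^2=\cos(\pi\gamma)/\pi$.

In both cases regularity is the condition $y=-\cK x$. The deformation \eqref{def} with a source $J$ is the boundary condition $y=fx-J$ \cite{Witten,BSS}. Together they give $x=\cG J$, which reproduces \eqref{cG}.

Now let $\gamma\to\gamma_*$ at fixed $x$. Then $\kappa\to0$, and \eqref{bs} and \eqref{bf} vanish at every interior point. The relation $y=-\cK x$ survives and becomes local, with $\cK$ the free Klein--Gordon or Dirac operator. What remains is a free field on the boundary, the singleton. For scalars this is the limit taken in \cite{BBDR}, and \eqref{bf} gives its fermionic counterpart.

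By \eqref{U}, the matrix $U$ mixes only modes of fields with the same $|\gamma|$. At low energy the boundary condition tends to $y'=0$, which selects one of the two AdS-invariant quantizations for each rotated field. For $r_*$ of the singletons it sets the boundary field itself to zero at leading order, so they disappear as independent representations.

\subsection{Recombination of Normal Modes}

To see where their states go, we put a stable scalar flow on $\mathbb R\times S^{d-1}$, with radius $R$. We measure the frequency $\omega$ in units of $1/R$, fix the angular momentum $\ell$, and evaluate $\hat f$ at $k=1/R$. The standard regular solution in global AdS has $x\propto q(-\gamma)$ and $y\propto-D\,q(\gamma)$, with a common coefficient, where
\begin{equation}
q(\gamma)=\frac{2^{\gamma}}{\Gamma\big(\frac{d/2-\gamma+\ell+\omega}2\big)\,\Gamma\big(\frac{d/2-\gamma+\ell-\omega}2\big)}~,\qquad G=D\,\frac{q(-\gamma)}{q(\gamma)}~.
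\end{equation}
The function $q(\gamma)$ is entire in $\omega^2$. Its zeros $\omega=\Delta+\ell+2j$, $j\ge0$, are the levels of a long multiplet. For a singleton, $q(1)=\big[(\frac d2-1+\ell)^2-\omega^2\big]q(-1)$. The common factor $q(-1)$ counts null states and must be divided out, which leaves one level for each $\ell$. Writing $\hat E$ for $E$ with $f$ replaced by $\hat f$, the normal frequencies are the zeros of the entire function
\begin{equation}\label{W}
W(\omega^2)=q(-1)^{-n_0}\det\big[(D,\,1)\,q(\Lambda)\,\hat E\big]~.
\end{equation}

All zeros have $\omega^2>0$. Indeed, away from the positive axis no $q$ vanishes, so $W$ is a non-zero multiple of $\det(G^{-1}+\hat f)$. By unitarity each $G_i$ is a sum of terms $c_j/(\omega_j^2-\omega^2)$ with $c_j>0$, up to a real subtraction. The argument of section \ref{stab} then excludes non-real $\omega^2$. For $\omega^2\le0$ all the $q$ are positive, so the Schur complement $G_+^{-1}+\hat f_{++}-\hat f_{+-}G_-\hat f_{-+}$ is positive definite.

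As $R\to0$, the determinant in \eqref{W} tends to $\pm\prod_iq(\gamma_i)$. For large $R$ we use \eqref{prime} in the form $\hat E=U\hat E'R^{-\gamma'}BR^{\gamma}$, and drop the last three factors, which do not depend on $\omega$. Since $U\hat E'\to e$ and $q(\Lambda)e=e\,q(\gamma')$, the rescaled determinant tends to
\begin{equation}
\det\big[(D,1)\,e\big]\,\prod_aq(\gamma'_a)~.
\end{equation}
The prefactor is non-zero by \eqref{Rprime}. Both limits are uniform on compact sets of $\omega^2$, so Hurwitz's theorem applies. At each $\ell$, the $j$-th lowest frequency moves continuously from the $j$-th lowest UV level to the $j$-th lowest IR level, counted with multiplicity. It goes to infinity if there is no such IR level.

For $f\phi\,O$ with $\frac d2<\Delta<\frac d2+1$, this gives
\begin{equation}
\frac d2-1+\ell\ \longrightarrow\ d-\Delta+\ell~,\qquad
\Delta+\ell+2j\ \longrightarrow\ d-\Delta+\ell+2(j+1)~.
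\end{equation}
The singleton states become the states of lowest twist in the long multiplet. The old bulk states become the descendants that contain $\Box$.

\section{Comments}

The single-operator flow, its bulk dual and its sphere free energy are well known \cite{Witten,BSS,GuK,DD,GK}, also for fermions \cite{Allais,LT}. One elementary fermion mixing with one composite operator was analysed holographically in \cite{CP}, and related Gaussian flows in which a defect fermion is absorbed appear in \cite{HL}. The endpoint of $\phi\,O$ with $\Delta>d/2$ is familiar from the large-$N$ Gross--Neveu--Yukawa model \cite{GK}. Beta functions for two mixing operators were studied in \cite{KN,AGK}. For one free scalar and one operator with $\Delta<d/2$, condition \eqref{stable} contains the two cases settled in \cite{PY}: a positive definite coupling matrix, and a massless $\phi$. To our knowledge the general criterion \eqref{stable}, the rank formulas \eqref{main} and \eqref{dF}, the characterization \eqref{order} and the exact formula \eqref{grad} are new.

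The underlying geometry is classical. Matrix Riccati equations are linear flows on a Lagrangian Grassmannian, whose basins of attraction are Schubert cells \cite{Shayman}. For scalars with distinct $|\gamma_i|$, \eqref{order} is the Bruhat order of these cells. The gradient and double-bracket forms of such flows go back to \cite{DKV,Brockett}, and appendix B adapts them to the function $h$. Morse theory was proposed as a framework for RG flows in \cite{Gukov}.

For stable flows in $d=3,4$, the sign of \eqref{dF} also follows from the general theorems \cite{CH,KS}. Our derivation applies in every dimension, gives the value, and yields the finer inequalities \eqref{order}. Gradient formulas whose potential reduces to $\tilde F$ were recently obtained to all orders in perturbation theory near critical dimensions \cite{Reehorst,BPS}. Equation \eqref{grad} concerns a different class of theories, and holds between fixed points that are far apart. As stressed in \cite{Reehorst}, a flow that is linear in some coordinates, like \eqref{run}, is trivially a gradient flow in those coordinates. The content of \eqref{grad} is that $C$ and $g$ extend smoothly to all the IR fixed points, which lie at infinite $\hat f$, and that $C$ takes the value $\tilde F$ at each of them.

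Away from fixed points $C$ is not the sphere free energy. Indeed, for one operator on $S^3$ with $\frac12<\Delta<\frac12(3-\sqrt{37/13})$, no subtraction of the free energy by a polynomial in $R\,\partial_R$ is monotonic \cite{Scardino}. The function $C$ is monotonic in that range too.

All our statements hold at leading order in $1/N$, with other relevant couplings tuned to zero. Stability means the absence of ghosts and tachyons around the vacuum with $\langle O_i\rangle=0$; we have not addressed non-perturbative decay. It would be interesting to know whether some form of \eqref{order} survives at finite $N$.

\appendix

\section{Calculation of $\delta\tilde F$ for a general flow}

On a sphere of radius $R$, the UV two-point function acts on harmonics of level $l$ as $D^{-1}\lambda_l(\gamma)$ \cite{GuK,Allais}, where
\begin{equation}
\lambda_l(\gamma)=R^{2\gamma}\,\frac{\Gamma(l+c-\gamma)}{\Gamma(l+c+\gamma)}~,\qquad
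c=\begin{cases}d/2&\text{scalars}~,\\ (d+1)/2&\text{spinors}~.\end{cases}
\end{equation}
For spinors $D$ is now the phase of the Dirac operator. Note that $\lambda_l>0$ and $\lambda_l(-\gamma)=1/\lambda_l(\gamma)$. Set $\hat f_l=\lambda_l(\gamma)^{1/2}f\,\lambda_l(\gamma)^{1/2}$. The Gaussian integral gives
\begin{equation}\label{Z}
\log\Big|\frac{Z_f}{Z_0}\Big|=\mp\frac12\sum_l d_l\log\delta_l~,\qquad
\delta_l=\begin{cases}|\det(D+\hat f_l)|&\text{scalars}~,\\ \det(1+\hat f_l^2)^{1/2}&\text{spinors}~.\end{cases}
\end{equation}
The upper sign is for scalars, and $d_l$ is the degeneracy per component. For spinors we used $D^\dagger f+fD=0$, which follows from $\{f,\vec\alpha\}=0$ and implies $(D+\hat f_l)^\dagger(D+\hat f_l)=1+\hat f_l^2$.

We follow the standard prescription \cite{GuK,DD,GK,BBDR}. The limit $R\to\infty$ is taken at fixed $l$, and the sum is done in dimensional regularization, where $\sum_ld_l=0$. The only input we need is the single-operator result, eqs.~(3.6), (3.8) and (3.9) of \cite{GK}. It states that a factor $\lambda_l(\gamma)$ in $\delta_l$ shifts $\tilde F$ by $-h(\gamma)$, where $h(0)=0$ and
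\begin{equation}\label{h}
h'(s)=\frac{\Gamma(c+s)\,\Gamma(c-s)}{\Gamma(d+1)}\times
\begin{cases}s\sin\pi s&\text{scalars}~,\\ \cos\pi s&\text{spinors, per real component}~.\end{cases}
\end{equation}
The function $h$ is odd and strictly increasing on $[-\gamma_*,\gamma_*]$, and $h(\gamma_*)$ is the value of $\tilde F$ for a free component.

Let $\hat E_l$ be the matrix $E$ built from $\hat f_l$, so that $\hat E_l=\lambda_l(\Lambda)^{-1/2}E\,\lambda_l(\gamma)^{1/2}$. Define $\hat E'_l$ in the same way from $\gamma'$ and $f'$. Equations \eqref{U} and \eqref{prime} give
\begin{equation}
\hat E_l=U\hat E'_l\;\lambda_l(\gamma')^{-1/2}\,B\;\lambda_l(\gamma)^{1/2}~,
\end{equation}
and $U\hat E'_l\to e$ as $R\to\infty$, by \eqref{irr}. For scalars $\delta_l=|\det[(D,1)\hat E_l]|$, and for spinors $\delta_l=\det(\hat E_l^\dagger\hat E_l)^{1/2}$. In both cases
\begin{equation}
\delta_l\ \sim\ \text{const}\times\prod_i\lambda_l(\gamma_i)^{1/2}\prod_a\lambda_l(\gamma'_a)^{-1/2}~.
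\end{equation}
The constant is $|\det B\,\det[(D,1)e]|$ for scalars and $|\det B|$ for spinors. It is non-zero and independent of $l$, so it drops out of \eqref{Z}. We obtain
\begin{equation}\label{dF2}
\tilde F_{UV}-\tilde F_{IR}=\frac12\sum_ih(\gamma_i)-\frac12\sum_ah(\gamma'_a)
=\sum_{\gamma_i>0}h(\gamma_i)-\sum_{\gamma'_a>0}h(\gamma'_a)~.
\end{equation}
The second equality holds because $h$ is odd and the lists $|\gamma_i|$ and $|\gamma'_a|$ coincide. Each of the last two sums equals $\int_0^{\gamma_*}h'(s)\,\cN(s)\,ds$ for the corresponding fixed point, so \eqref{main} gives \eqref{dF}.

If $f\neq0$, choose $f_{ji}\ne0$ with $\gamma_i\ge\gamma_j$. Then $r(s)\ge1$ for $\max(0,-\gamma_j)<s\le\gamma_i$, and this interval is not empty by \eqref{rel}. Hence $\tilde F_{UV}>\tilde F_{IR}$. For the example \eqref{ex1} we get $h(1)+h(\gamma_O)$. This agrees with \cite{BBDR} for $\gamma_O>0$, and with the Gross--Neveu--Yukawa result of \cite{GK} for $\gamma_O=1-\frac d2$.

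\section{The gradient formula}

Let $P=\hat E(1+\hat f^2)^{-1}\hat E^\dagger$ be the orthogonal projector onto $L_k$, and let $H=h(\Lambda)$. Since $h$ is odd, the function in \eqref{grad} is
\begin{equation}
C=\tilde F_{UV}-\frac12\tr h(\gamma)+\frac12\tr(HP)~.
\end{equation}
In this form it is smooth on the compact manifold of all rank-$n$ orthogonal projectors. At $\hat f=0$ it equals $\tilde F_{UV}$. At $P=ee^\dagger$ we have $\tr(HP)=\sum_ah(\gamma'_a)$, so it equals $\tilde F_{IR}$ by \eqref{dF2}. The flow $L_k=k^\Lambda L$, that is $\beta=d\hat f/d\log k=-\{\gamma,\hat f\}$, reads
\begin{equation}\label{Pdot}
\frac{dP}{d\log k}=(1-P)\Lambda P+P\Lambda(1-P)=[P,[P,\Lambda]]~.
\end{equation}

For $\mu,\nu=1,\dots,2n$ define the symmetric weights
\begin{equation}
m_{\mu\nu}=\frac{h(\Lambda_\mu)-h(\Lambda_\nu)}{\Lambda_\mu-\Lambda_\nu}~.
\end{equation}
For equal eigenvalues take $m_{\mu\nu}=h'(\Lambda_\mu)$, except at $\Lambda_\mu=\pm\gamma_*$, where we take $m_{\mu\nu}=1$. All the weights are positive. This is where the unitarity bound enters, since it keeps the eigenvalues of $\Lambda$ in the interval on which $h$ increases. By construction
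\begin{equation}\label{key}
[P,H]_{\mu\nu}=m_{\mu\nu}\,[P,\Lambda]_{\mu\nu}\qquad\text{(no sum)}~.
\end{equation}

Every covector at $P$ has the form $\delta P\mapsto\tr(Y\delta P)$ with $Y$ Hermitian, and it vanishes exactly when $[P,Y]=0$. Therefore
\begin{equation}\label{metric}
g^{-1}(Y,Y')=2\sum_{\mu,\nu}\frac{\overline{[P,Y]_{\mu\nu}}\;[P,Y']_{\mu\nu}}{m_{\mu\nu}}
\end{equation}
is a smooth, real, positive definite inverse metric on the whole manifold. The covector $dC$ corresponds to $Y'=H/2$. Using \eqref{key} and \eqref{Pdot}, for every $Y$,
\begin{equation}
g^{-1}(Y,dC)=\tr\big([Y,P][P,\Lambda]\big)=\tr\big(Y[P,[P,\Lambda]]\big)=\tr\Big(Y\frac{dP}{d\log k}\Big)~.
\end{equation}
So the flow is the gradient of $C$. On any submanifold to which it is tangent, it is then the gradient of $C$ for the induced metric. Applying this to the linear space of allowed couplings $\hat f$ gives \eqref{grad}. It applies equally to the couplings $\hat f'$, in which the IR fixed point is at the origin. In particular $dC/d\log k=g_{IJ}\beta^I\beta^J$, so $C$ decreases strictly towards the IR whenever $f\ne0$.

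Finally we compare $g$ with the Zamolodchikov metric in a marginal direction. Take two scalars with $\gamma_1=-\gamma_2=s\in(0,1)$, and the coupling $u\,O_1O_2$. At $u=0$, \eqref{metric} gives $\frac12\sum m_{\mu\nu}|\delta P_{\mu\nu}|^2=2h'(s)\,du^2$. The Fourier transform of $k^{-2\gamma}$ is $\Gamma(\frac d2-\gamma)\,|x|^{2\gamma-d}/\big(4^\gamma\pi^{d/2}\Gamma(\gamma)\big)$. The operator $O_1O_2$ thus has two-point function $\mathcal C/|x|^{2d}$, with
\begin{equation}
\mathcal C=\frac{s\sin(\pi s)\,\Gamma(\frac d2+s)\,\Gamma(\frac d2-s)}{\pi^{d+1}}~,\qquad\text{so that}\qquad
g_{uu}=\frac{2\pi^{d+1}}{\Gamma(d+1)}\,\mathcal C~.
\end{equation}
The two metrics agree there, up to a factor that depends only on $d$.

\begin{thebibliography}{99}
\bibitem{RT} S.~Rychkov and Z.~M.~Tan, \emph{The $\epsilon$-expansion from conformal field theory}, arXiv:1505.00963.
\bibitem{BBDR} V.~Bashmakov, M.~Bertolini, L.~Di Pietro and H.~Raj, \emph{Scalar multiplet recombination at large $N$ and holography}, arXiv:1603.00387.
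\bibitem{GK} S.~Giombi and I.~R.~Klebanov, \emph{Interpolating between $a$ and $F$}, arXiv:1409.1937.
\bibitem{PY} M.~Porrati and C.~C.~Y.~Yu, \emph{Notes on relevant, irrelevant, marginal and extremal double trace perturbations}, arXiv:1609.00353.
\bibitem{Min} S.~Minwalla, \emph{Restrictions imposed by superconformal invariance on quantum field theories}, hep-th/9712074.
\bibitem{Witten} E.~Witten, \emph{Multi-trace operators, boundary conditions, and AdS/CFT correspondence}, hep-th/0112258.
\bibitem{BSS} M.~Berkooz, A.~Sever and A.~Shomer, \emph{Double-trace deformations, boundary conditions and spacetime singularities}, hep-th/0112264.
\bibitem{GuK} S.~S.~Gubser and I.~R.~Klebanov, \emph{A universal result on central charges in the presence of double-trace deformations}, hep-th/0212138.
\bibitem{DD} D.~E.~Diaz and H.~Dorn, \emph{Partition functions and double-trace deformations in AdS/CFT}, JHEP 05 (2007) 046.
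\bibitem{Allais} A.~Allais, \emph{Double-trace deformations, holography and the $c$-conjecture}, arXiv:1007.2047.
\bibitem{LT} J.~N.~Laia and D.~Tong, \emph{Flowing between fermionic fixed points}, arXiv:1108.2216.
\bibitem{CP} R.~Contino and A.~Pomarol, \emph{Holography for fermions}, hep-th/0406257.
\bibitem{HL} C.~P.~Herzog and D.~Lloyd-Jones, \emph{Defect conformal field theories with free-in-the-bulk fermions}, arXiv:2610.14176.
\bibitem{KN} E.~Kiritsis and V.~Niarchos, \emph{Interacting string multi-verses and holographic instabilities of massive gravity}, arXiv:0808.3410.
\bibitem{AGK} O.~Aharony, G.~Gur-Ari and N.~Klinghoffer, \emph{The holographic dictionary for beta functions of multi-trace coupling constants}, arXiv:1501.06664.
\bibitem{Shayman} M.~A.~Shayman, \emph{Phase portrait of the matrix Riccati equation}, SIAM J.\ Control Optim.\ 24 (1986) 1.
\bibitem{DKV} J.~J.~Duistermaat, J.~A.~C.~Kolk and V.~S.~Varadarajan, \emph{Functions, flows and oscillatory integrals on flag manifolds and conjugacy classes in real semisimple Lie groups}, Compositio Math.\ 49 (1983) 309.
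\bibitem{Brockett} R.~W.~Brockett, \emph{Dynamical systems that sort lists, diagonalize matrices, and solve linear programming problems}, Linear Algebra Appl.\ 146 (1991) 79.
\bibitem{Gukov} S.~Gukov, \emph{Counting RG flows}, arXiv:1503.01474.
\bibitem{CH} H.~Casini and M.~Huerta, \emph{On the RG running of the entanglement entropy of a circle}, arXiv:1202.5650.
\bibitem{KS} Z.~Komargodski and A.~Schwimmer, \emph{On renormalization group flows in four dimensions}, arXiv:1107.3987.
\bibitem{Reehorst} M.~Reehorst, \emph{Gradient formula from the sphere for perturbative RG flows near critical dimensions}, arXiv:2611.31050.
\bibitem{BPS} L.~Benfatto, W.~H.~Pannell and A.~Stergiou, \emph{The gradient structure of perturbative RG flows}, arXiv:2611.28205.
\bibitem{Scardino} F.~Scardino, \emph{Local subtractions and renormalization-group monotonicity: exact defect and sphere flows}, arXiv:2608.02447.
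\end{thebibliography}

\end{document}
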